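\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\LARGE The mean-field limit of critically balanced\\ random neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification.} {\tt 60K35} (Primary), {\tt 60F17, 92B20} (Secondary).}
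\footnotetext{\emph{Keywords and phrases.} Dynamical mean-field theory; Dale's law; conditional propagation of chaos; Gaussian field}}

\begin{abstract}
\noindent
We consider $N$ rate neurons, excitatory and inhibitory, coupled by independent frozen weights. The means and the standard deviations of the weights are of order $N^{-1/2}$, and the means cancel. Hayakawa and Fukai predicted that the population activity of such a network stays random as $N\to\infty$, and proposed a recursion for its law. We prove this prediction on every finite time interval, for all coupling strengths and all sub-Gaussian weight distributions, without noise in the dynamics. The input shared by all neurons converges to the unique fixed point of a Gaussian field indexed by paths. Given this input, the neurons are asymptotically independent.
\end{abstract}

\section{Introduction}
Randomly coupled networks of rate neurons go back to \cite{Amari, SCS}. In the classical model, the state $x\in\R^N$ solves $\dot x=-x+J\phi(x)$, where $\phi$ is a sigmoid and $J$ has independent, centered entries of variance $g^2/N$. For large $N$, the neurons decouple. Each of them is driven by its own Gaussian process, whose covariance is determined self-consistently, and population averages are deterministic.

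In this model, a neuron excites some of its targets and inhibits the others. Cortical neurons instead obey Dale's law: all outgoing weights of a neuron have the same sign. In a dense network, the means of the weights are then of order $N^{-1/2}$ as well, and excitatory and inhibitory inputs of order $N^{1/2}$ have to cancel. This can be enforced by negative feedback \cite{vVS}. We are interested in the \emph{critically balanced} case, where the mean weights themselves sum to zero. These matrices were introduced by Rajan and Abbott \cite{RA}, and Tao \cite{Tao} showed that their outlying eigenvalues remain random in the limit. For the non-linear dynamics, macroscopic fluctuations were found in \cite{GPTW} and treated perturbatively in \cite{LS}. Hayakawa and Fukai \cite{HF} then derived, by non-rigorous arguments, a mean-field theory in which the population activity is a non-Gaussian random process. A related theory for networks with divergent motifs is given in \cite{SBJP}.

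Rigorous mean-field limits with frozen random couplings start with \cite{BAG} for spin glasses and \cite{MS, CT} for neural networks. Non-Gaussian weights are treated in \cite{DLZ, FT, Touboul}, and noiseless flows in \cite{CCM}. There, the means of the weights are at most of order $N^{-1}$, and the limit law is deterministic. Another line of work deals with spiking neurons whose interactions are of order $N^{-1/2}$ but are the same for all targets in a population. The limit is deterministic under stabilizing feedback \cite{MV}, and random in the critical case \cite{ELL, PRS, Erny}. The obstacles which arise in the critical case as soon as the graph is random are discussed in \cite{Stiefel}. To our knowledge, no limit theorem is available for the networks of \cite{RA, HF}.

~

Here we prove such a theorem. In Theorem~\ref{T1}, we formulate the limit as a fixed point equation for a Gaussian field and show that it has a pathwise unique, global solution. Theorem~\ref{T2} gives convergence of the network and conditional propagation of chaos. The two populations may differ in size, and in the variance and shape of their weight distributions, so diluted networks obeying Dale's law are included. In Corollary~\ref{cor1}, we identify our limit with the one predicted in \cite{HF}. The relation to earlier work, and the origin of our tools, are the subject of Remarks~\ref{rem:prev} and~\ref{rem:proof}.

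~

Our results concern finite time intervals and bounded, smooth transfer functions. We prove nothing about the long-time behavior of the limit. What the results mean for neuronal activity is discussed in Section~\ref{S:neuro}.

\section{Model and assumptions}
Throughout, $T<\infty$ is fixed and $\one=(1,\dots,1)^\top$. Functions of vectors and products of vectors are understood entrywise.

\begin{definition}[Rate network with excitation and inhibition]\label{def:net}
Let $\nu_+,\nu_-$ be probability measures on $\R$ with means $a_\pm$ and variances $g_\pm^2$. Every neuron $j\in\{1,\dots,N\}$ has a type $u_j\in\{+,-\}$. Let $(W_{ij})_{i,j\leq N}$ be independent with $W_{ij}\sim\nu_{u_j}$, and set
$$ a_j:=a_{u_j},\qquad A_{ij}:=\frac{W_{ij}-a_j}{\sqrt N},\qquad J:=A(\mathrm{Id}-\Pi)+\frac{1}{\sqrt N}\one a^\top .$$
Here $\Pi$ is either (a) zero, or (b) the orthogonal projection onto the constant vectors, or (c) the orthogonal projection onto the vectors which are constant on each type. We put $\kappa:=0$ in case (a) and $\kappa:=1$ otherwise. The network with transfer function $\phi$ and external input $I$ is the solution of
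\begin{align}\label{eq:net}
\dot x(t)=-x(t)+J\phi(x(t))+I(t)\one,\qquad 0\leq t\leq T.
\end{align}
\end{definition}

\begin{remark}[Interpretation]
In case (a), $J=W/\sqrt N$, and Dale's law holds if $\nu_+$ lives on $[0,\infty)$ and $\nu_-$ on $(-\infty,0]$. Case (b) is the constraint on the row sums used in \cite{RA, GPTW}. Cases (a) and (c) are the two models of \cite{HF}.
\end{remark}

\begin{assumption}[Critical balance]\label{ass}
\mbox{}
\begin{enumerate}
\item The laws $\nu_\pm$ are sub-Gaussian with $a_+>0>a_-$. We define $p=p_+=1-p_-\in(0,1)$ by $p_+a_++p_-a_-=0$.
\item The types are deterministic, and $w_N:=N^{-1/2}\sum_j a_j\to w\in\R$.
\item $\phi\in\mathcal C^3(\R)$ is bounded together with its three derivatives, and $I$ is continuous.
\item The $x_i(0)$ are iid and independent of $W$. Their law $\mu_0$ has compact support.
\end{enumerate}
\end{assumption}

\noindent
So the number $N_u$ of neurons of type $u$ is $p_uN+O(\sqrt N)$. We write $\sigma^2:=p_+a_+^2+p_-a_-^2$ and $g^2:=p_+g_+^2+p_-g_-^2$. The objects of interest are the shared input and the empirical measures on $\mathcal C([0,T])$,
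\begin{align}\label{eq:etaN}
\eta^N(t):=\frac1{\sqrt N}\sum_{j=1}^N a_j\phi(x_j(t)),\qquad \mu^N_u:=\frac1{N_u}\sum_{j:u_j=u}\delta_{x_j}.
\end{align}
The obvious bounds on $\eta^N$ and on the operator norm of $J$ are of order $\sqrt N$. Hence even tightness of $\eta^N$ requires an argument.

\section{Results on the mean-field limit}
We first describe a single neuron in an infinite network whose shared input is prescribed. Let $\Omega_0$ be a probability space generated by $X_0\sim\mu_0$ and an independent iid sequence of standard normal variables. We write $\av{\cdot}$ for the expectation on $\Omega_0$, $H:=L^2(\Omega_0)$, and $H_1\subset H$ for the closed linear span of the normal variables. As $H$ is separable and $\dim H_1=\infty$, there are linear maps $G_+,G_-:H\to H_1$ with
\begin{align}\label{eq:G}
\av{G_uf\cdot G_{u'}f'}=1_{u=u'}\,p_ug_u^2\,\av{ff'},\qquad f,f'\in H.
\end{align}
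The map $G:=G_++G_-$ takes the place of the matrix $A$.

\begin{definition}[Limit neuron and Gaussian field]\label{def:lim}
For bounded measurable $h:[0,T]\to\R$, let $X^h$ be the solution of the Lipschitz differential equation in $H$
\begin{align}\label{eq:X}
\dot X^h_t=-X^h_t+G\big(\phi(X^h_t)-\kappa\av{\phi(X^h_t)}\big)+h(t)+I(t),\qquad X^h_0=X_0.
\end{align}
Let $\mathbb W$ be an isonormal Gaussian process over $H$, defined on another probability space, and set
\begin{align}\label{eq:V}
V(f):=w\av f+\sigma\,\mathbb W(f-\av f),\qquad F[h](t):=V(\phi(X^h_t)).
\end{align}
\end{definition}

\noindent
The process $X^h_t-e^{-t}X_0$ is Gaussian, independent of $X_0$, and Lipschitz in $H$. So $X^h$ has a continuous version, whose law we call $\mu^h$. By induction over the Picard iterates, the joint law of the $X^h$ does not depend on the choice of $G_\pm$. For a single $h$, \eqref{eq:X} is the classical mean-field equation with gain $g$. The field $F$ is Gaussian with mean $w\av{\phi(X^h_t)}$, and its covariance is $\sigma^2$ times that of the variables $\phi(X_t^h)$. The next result is proved in Section~\ref{ss:T1}.

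\begin{theorem}[The limit equation]\label{T1}
Under Assumption~\ref{ass}, $F$ has a version for which the following holds almost surely.
\begin{enumerate}
\item Every $F[h]$ is continuous. For every $r$ there is a random $\Lambda_r<\infty$ such that
\begin{align}\label{eq:Lip}
|F[h](t)-F[h'](t)|\leq\Lambda_r\int_0^t|h(s)-h'(s)|\,ds
\end{align}
whenever $\|h\|_\infty,\|h'\|_\infty\leq r$ and $t\leq T$.
\item There is exactly one bounded function $\eta$ on $[0,T]$ with
\begin{align}\label{eq:fix}
\eta=F[\eta].
\end{align}
It is continuous, and it is a measurable function of $F$.
\end{enumerate}
\end{theorem}

\noindent
We come to our main result, which is proved in Section~\ref{ss:T2}. Convergence in law is denoted by $\Rightarrow$. Paths carry the uniform topology and measures the weak one.

\begin{theorem}[Mean-field limit of critically balanced networks]\label{T2}
Let Assumption~\ref{ass} hold, and let $\eta$ solve \eqref{eq:fix}. In each of the cases (a), (b), (c):
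\begin{enumerate}
\item $(\eta^N,\mu^N_+,\mu^N_-)\Rightarrow(\eta,\mu^\eta,\mu^\eta)$ as $N\to\infty$.
\item For every $n$, $(\eta^N,x_1,\dots,x_n)\Rightarrow(\eta,\bar x_1,\dots,\bar x_n)$, where, given $\eta$, the paths $\bar x_1,\dots,\bar x_n$ are iid with law $\mu^\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}[Some properties of the limit]\label{rem:prop}
\mbox{}
\begin{enumerate}
\item The mean of $\mu^\eta$ at time $t$ is $e^{-t}\av{X_0}+\int_0^te^{-(t-s)}(\eta+I)(s)ds$, and $\eta(0)$ is normal with variance $\sigma^2\mathrm{Var}(\phi(X_0))$. So $\mu^\eta$ is random whenever $\phi(X_0)$ is not constant.
\item The weight distributions enter only through $\sigma$ and $g$.
\item If one network, with one initial state, is driven by finitely many different inputs $I$, the proof gives joint convergence. All limits are built from the same $V$.
\end{enumerate}
\end{remark}

\noindent
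The law of $\eta$ can be obtained without constructing all of $F$. Let $t_k:=kT/n$, and let $\eta_n$ be the step function with value $F[\eta_n](t_k)$ on $[t_k,t_{k+1})$. By \eqref{eq:Lip}, this definition is recursive. Both of the following corollaries are proved in Section~\ref{ss:cor}.

\begin{corollary}\label{cor1}
Almost surely, $\eta_n\to\eta$ uniformly. Moreover, condition on $\eta_n(t_l)=h_l$ for $l<k$, and let $h$ be a step function with these values. Let $(\gamma_0,\dots,\gamma_k)$ be Gaussian with
$$\E[\gamma_l]=w\av{\phi(X^h_{t_l})},\qquad \mathrm{Cov}(\gamma_l,\gamma_{l'})=\sigma^2\,\mathrm{Cov}\big(\phi(X^h_{t_l}),\phi(X^h_{t_{l'}})\big).$$
Then $\eta_n(t_k)$ has the law of $\gamma_k$ given $\gamma_l=h_l$, $l<k$.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that the types are instead iid with $\Prob(u_j=+)=p$, independently of $x(0)$. Then Theorem~\ref{T2} holds with $w\sim N(0,\sigma^2)$ independent of $\mathbb W$, or equivalently with $V=\sigma\mathbb W$.
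\end{corollary}

\begin{remark}[Connections to previous work]\label{rem:prev}
\mbox{}\\
\textbf{Connections to \cite{HF}.} That paper has $p=\frac12$, $g_+=g_-$, $w=0$ and $\phi=\tanh$. In its Section~III, the mean activity is clamped to a prescribed path, a central limit theorem is assumed for the clamped network, and the shared input is drawn step by step from conditional normal laws. This is the recursion of Corollary~\ref{cor1}, except that we start from iid states and not from a stationary past. We show that the recursion converges as the step size tends to zero, and that its limit is the limit of the network.
\\
\textbf{Connections to \cite{LS, SBJP}.} In \cite{LS}, a matrix of rank one with orthogonal factors is added to a Gaussian matrix. If both factors have entries $\pm1$ and $\phi$ is odd, changing the signs of some coordinates turns this into our model. In \cite{SBJP}, the column means are Gaussian, so that model is not literally covered. It is noted there that a description of the full random input-output map needs joint statistics for different prescribed inputs. For our model, these are given by $F$.
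\\
\textbf{Connections to \cite{ELL, PRS, Erny}.} In these papers, all neurons receive the same input. The limit is driven by a Brownian motion, which arises from the spiking noise. In \cite[Theorem~2]{PRS}, frozen signs add a Gaussian drift, which corresponds to $w$ in Corollary~\ref{cor2}. In \eqref{eq:net} there is no noise, and the term $\sigma\mathbb W$ arises from the differences between neurons.
\end{remark}

\begin{remark}[On the proof]\label{rem:proof}
We take the idea of clamping from \cite{HF}. Since the true shared input depends on all weights, the central limit theorem for the clamped network must hold uniformly over an infinite-dimensional set of paths. The main step is the bound on increments in Proposition~\ref{p:mom}. It combines Chatterjee's use of exchangeable pairs \cite{Cha} with a deterministic bound on the effect of exchanging neurons (Lemma~\ref{l:jac}) and a cavity expansion in the sense of \cite{MPV} (Lemma~\ref{l:cav}). Replacing a large random matrix by a map such as $G$ is familiar from \cite{Yang}. To fix the sizes of the populations, we adapt a coupling of H\'ajek \cite{Haj}.
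\end{remark}

\section{Implications for neuroscience}\label{S:neuro}
Population signals such as local field potentials fluctuate irregularly, although they average over many cells. Critical balance was proposed in \cite{HF} as a mechanism for this. Theorem~\ref{T2} confirms that the randomness it produces is not a finite-size effect. The two populations have the same limiting statistics, and their mean rates differ only at order $N^{-1/2}$. The recurrent weights amplify this difference to an input of order one, which all neurons share. In the limit, this input accounts for all dependence between any fixed set of neurons.

As an example, let each synapse be present with probability $\varepsilon$, with weight $N^{-1/2}$ if it is excitatory and $-N^{-1/2}p/(1-p)$ if it is inhibitory. Then $\sigma^2=\varepsilon^2p/(1-p)$ and $g^2=\varepsilon(1-\varepsilon)p/(1-p)$. The relative strength $\sigma^2/(\sigma^2+g^2)$ of the shared input is therefore the connection probability.

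The limit is also sensitive to the composition of the network. Changing the type of order $\sqrt N$ neurons changes $w$ by order one, and $w$ acts in \eqref{eq:V} like an ordinary mean-field coupling. Simulations with fixed population sizes and simulations with independently drawn types thus have different limits in general.

\section{Proofs}
After collecting standard facts in Section~\ref{ss:prelim}, we introduce the clamped network in Section~\ref{ss:ref} and prove Theorem~\ref{T1} in Section~\ref{ss:T1}. Section~\ref{ss:equi} shows equicontinuity of the output of the clamped network, and Section~\ref{ss:clt} identifies its limit. In Section~\ref{ss:T2}, we remove the clamp.

\subsection{Preliminaries}\label{ss:prelim}
For vectors, $|\cdot|$, $|\cdot|_4$ and $|\cdot|_\infty$ are the $\ell^2$, $\ell^4$ and $\ell^\infty$ norms. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_\infty$ for the supremum over $[0,T]$, and $\|\cdot\|_q$ for $L^q$ norms of random variables. Constants $C$ do not depend on $N$, which is assumed to be large.

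\begin{lemma}\label{l:std}
\mbox{}
\begin{enumerate}
\item Let $\zeta$ have independent centered entries, such that the $\sqrt N\zeta_i$ have bounded sub-Gaussian norms. For deterministic $v$, $\Prob(|\zeta^\top v|>\lambda|v|N^{-1/2})\leq2e^{-\lambda^2/C}$. An $N\times N$ matrix with such entries has norm at most $C$ with probability at least $1-2e^{-N}$.
\item Let $\varepsilon\leq1\leq R$. The functions on $[0,T]$ which are bounded by $R$ and $R$-Lipschitz have an $\varepsilon$-net for $\|\cdot\|_\infty$ of size at most $\exp(CR/\varepsilon)$. Their primitives have one of size at most $\exp(C\sqrt{R/\varepsilon})$. Here $C$ depends only on $T$.
\item If $\mathcal K\subset H$ has covering numbers $\mathcal N(\varepsilon)$ and $\mathcal I:=\int_0^\infty\sqrt{\log\mathcal N(\varepsilon)}\,d\varepsilon<\infty$, then $\mathbb W$ has a bounded continuous version on $\mathcal K$, and $\E\sup_{f,f'\in\mathcal K}|\mathbb W(f)-\mathbb W(f')|\leq C\mathcal I$.
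\item The sum of $n$ numbers drawn without replacement from a list in $[-1,1]$ differs from its mean by more than $\lambda$ with probability at most $2e^{-\lambda^2/(2n)}$.
\end{enumerate}
\end{lemma}

\noindent
See \cite[Theorems 2.6.3 and 4.4.5]{Ver}, \cite[Theorem 2.7.1]{vdVW}, \cite{Dud} and \cite{Hoe}, respectively.

We say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $C\exp(-N^{0.27}/C)$. Polynomially many such events may be intersected. If $q\leq N^{0.26}$ and $\|S\|_{2q}\leq N^C$, then the exceptional set contributes less than any power of $N$ to $\|S\|_q$, by Cauchy--Schwarz. In Lemma~\ref{l:std}.1, if $|v|\leq C$, then
\begin{align}\label{eq:sg}
|\zeta^\top v|\leq CN^{-0.36}\qquad\text{w.o.p.}
\end{align}
By a union bound over a grid, \eqref{eq:sg} holds uniformly if $v$ is an $N^C$-Lipschitz function of one or two time variables. No exponent below is optimized.

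\subsection{Reformulation by a clamped network}\label{ss:ref}
We construct networks of all compositions at once. Let $U_1,\dots,U_N$ be uniform on $[0,1]$, and let $A^\pm$ be matrices with $\sqrt NA^\pm_{ij}+a_\pm\sim\nu_\pm$. All these variables and $x(0)$ are independent. Then
$$\omega_j:=(U_j,A^+_{\cdot j},A^-_{\cdot j}),\qquad j=1,\dots,N,$$
are iid. For a threshold $\pi\in[0,1]$, let $u_j^\pi:=+$ if $U_j\leq\pi$, and $u^\pi_j:=-$ otherwise. Let $A^\pi$ be the matrix whose $j$th column is that of $A^{u_j^\pi}$. The variables $\xi_j:=a_{u_j^p}$ are iid and centered, with variance $\sigma^2$. Fix $K$ such that
$$\mathcal A:=\{\|A^+\|+\|A^-\|\leq K\}$$
has probability at least $1-4e^{-N}$. On $\mathcal A$, we have $\|A^\pi\|\leq K$ for all $\pi$.

For $R\in\mathbb N$, let $\mathcal C_R$ be the compact set of \emph{controls} $c=(m,b_+,b_-):[0,T]\to\R^3$ whose components are bounded by $R$ and $R$-Lipschitz. Put $\Theta_R:=\mathcal C_R\times[0,T]$. Constants may depend on $R$ unless we say otherwise. Given $c\in\mathcal C_R$, a threshold $\pi$, and a deterministic continuous input $\iota:[0,T]\to[-1,1]^N$, the \emph{clamped network} is
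\begin{align}\label{eq:cl}
\dot y=-y+A^\pi\psi+\iota,\quad y(0)=x(0),\qquad f_j:=\phi(y_j+m),\quad\psi_j:=f_j-b_{u_j^\pi}.
\end{align}
Its output is
\begin{align}\label{eq:Z}
Z(c,t,\pi,\iota):=N^{-1/2}\,\xi^\top f(t).
\end{align}
We abbreviate $Z^\pi(\theta):=Z(c,t,\pi,0)$ for $\theta=(c,t)$. On $\mathcal A$, we have $|y|,|\dot y|\leq C\sqrt N$. Let $y'$ belong to $(c',\pi',\iota')$, and suppose that $u^\pi$ and $u^{\pi'}$ differ at $n$ sites. Gronwall's lemma bounds $|y-y'|$ and then $|\dot y-\dot y'|$, so on $\mathcal A$
\begin{align}\label{eq:stab}
\Big(\sum_j\|y_j-y_j'\|_\infty^2\Big)^{1/2}\leq C\Big(\sqrt N\|c-c'\|_\infty+\sqrt n+\sup_t|\iota(t)-\iota'(t)|\Big).
\end{align}

Let $\pi_N$ be the $N_+$th smallest of the $U_j$. Up to a random relabeling of the neurons, which does not affect \eqref{eq:etaN}, the threshold $\pi_N$ gives the types and the matrix $A$ of Definition~\ref{def:net}. We mark the clamped network with $\pi=\pi_N$ and $\iota=0$ by a tilde, and set $\widetilde Z(c,t):=N^{-1/2}a^\top\tilde f(t)$, where $a_j=a_{u_j^{\pi_N}}$. Put
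$$m^h(t):=\int_0^te^{-(t-s)}(h+I)(s)\,ds,\qquad c^N:=(m^{\eta^N},b^N_+,b^N_-),$$
where $b^N_u$ is the value of $\Pi\phi(x)$ on the neurons of type $u$. Then \eqref{eq:net} says that, for the control $c^N$,
\begin{align}\label{eq:closed}
x=\tilde y+m^{\eta^N}\one,\qquad\eta^N(t)=\widetilde Z(c^N,t).
\end{align}

The counterpart of \eqref{eq:cl} in $H$ is
\begin{align}\label{eq:Y}
\dot Y^c_t=-Y^c_t+\sum_{u=\pm}G_u\big(\Phi(c,t)-b_u(t)\big),\quad Y^c_0=X_0,\qquad\Phi(c,t):=\phi(Y^c_t+m(t)).
\end{align}
Again, the joint law of the $Y^c$ does not depend on the choice of $G_\pm$. For $c^h:=(m^h,\kappa\av{\phi(X^h)},\kappa\av{\phi(X^h)})$ we have $X^h=Y^{c^h}+m^h$.

If $\|h\|_\infty\leq r$, then $\|\dot X^h_t\|_2\leq C(1+r)$. Likewise, on $\mathcal A$, we have $|\dot x|\leq C(1+r)\sqrt N$ as long as $|\eta^N|\leq r$. Hence there is $C_0\in\mathbb N$ such that, for $r\in\mathbb N$ and $R(r):=C_0r$,
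\begin{equation}\label{eq:Rr}
\begin{aligned}
&c^h\in\mathcal C_{R(r)}\quad\text{if }\|h\|_\infty\leq r,\\
&c^N(\cdot\wedge\tau_r)\in\mathcal C_{R(r)}\quad\text{on }\mathcal A,\quad\text{where }\tau_r:=\inf\{t:|\eta^N(t)|\geq r\}.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}\label{ss:T1}
{\bf Step 1:} {\em A continuous version of sublinear growth.}\\
Gronwall's lemma in \eqref{eq:Y} gives, with $C$ independent of $R$,
$$\|\Phi(c,t)-\Phi(c',t')\|_2\leq C\big(\|c-c'\|_\infty+R|t-t'|\big).$$
So $\Phi(\Theta_R)$ has covering numbers at most $\exp(CR/\varepsilon)$, and it lies in the ball of radius $\sup|\phi|$. By Lemma~\ref{l:std}.3, $V\circ\Phi$ has a version which is continuous on every $\Theta_R$, and $\E\sup_{\Theta_R}|V\circ\Phi|\leq C\sqrt R$. By Markov's inequality, almost surely there is $r\in\mathbb N$ with
\begin{align}\label{eq:good}
\sup_{\Theta_{R(r)}}|V\circ\Phi|<r.
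\end{align}
We take $F[h](t):=(V\circ\Phi)(c^h,t)$. On $\{\|h\|_\infty\leq r\}$, this is jointly continuous in $t$ and in $h\in L^1$.

\medskip\noindent
{\bf Step 2:} {\em Proof of \eqref{eq:Lip}.}\\
Fix $r$ and $\|h\|_\infty,\|h'\|_\infty\leq r$. Let $D:=X^h-X^{h'}$ and $\chi_t:=\int_0^1\phi'(X^{h'}_t+\lambda D_t)d\lambda$. Then
$$\dot D=-D+G(\chi D-\kappa\av{\chi D})+h-h'.$$
Let $\mathsf R(t,s)$, $t\geq s$, solve the homogeneous equation with $\mathsf R(s,s)=1$. By variation of constants,
\begin{align}\label{eq:voc}
\phi(X^h_t)-\phi(X^{h'}_t)=\int_0^t\chi_t\mathsf R(t,s)\,(h-h')(s)\,ds.
\end{align}
The $L^4$ and $L^2$ norms are equivalent on the Gaussian space $\R\oplus H_1$, which contains $\mathsf R(t,s)$ and $X^h_t-e^{-t}X_0$. Hence $\chi_t$ is Lipschitz in $L^4$ as a function of $(m^h,m^{h'},t)$, and $\mathsf R$ is bounded in $L^4$. By H\"older's inequality and Gronwall's lemma, $\mathsf R(t,s)$ and $\chi_t\mathsf R(t,s)$ are Lipschitz in $H$ as functions of $(m^h,m^{h'},t,s)$.

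Thus the set $\mathcal K$ of all $\chi_t\mathsf R(t,s)$ has covering numbers at most $\exp(C/\varepsilon)$, and $V$ has a bounded continuous version on $\mathcal K$. Let $\Lambda_r:=\sup_{\mathcal K}|V|$. As $V$ is a bounded linear map from $H$ to $L^2(\Prob)$, it commutes with the integral in \eqref{eq:voc}. This gives \eqref{eq:Lip} almost surely for fixed $(h,h',t)$. It then holds on a countable dense set, and everywhere by Step~1.

\medskip\noindent
{\bf Step 3:} {\em The fixed point.}\\
For $r$ as in \eqref{eq:good}, $F$ maps $\{\|h\|_\infty\leq r\}$ into itself, by \eqref{eq:Rr}. By \eqref{eq:Lip}, the Picard iterates started at $0$ converge uniformly to a continuous solution of \eqref{eq:fix}. Uniqueness follows from \eqref{eq:Lip} and Gronwall's lemma. \qed

\subsection{Equicontinuity of the output}\label{ss:equi}
In this section we condition on $x(0)$. All bounds are uniform in $x(0)$ and in the deterministic parameters $(c,t,\pi,\iota)$. Let $(\omega_j')$ be an independent copy of $(\omega_j)$, with event $\mathcal A'$. A superscript $(j)$ means that $\omega_j$ is replaced by $\omega'_j$. Let $\Xi(t)$ be the matrix with columns $f^{(j)}(t)-f(t)$.

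\begin{lemma}[Exchanging neurons]\label{l:jac}
On $\mathcal A\cap\mathcal A'$, we have $\|\Xi(t)\|\leq C$ and $\sum_j(Z^{(j)}-Z)^2\leq C$.
\end{lemma}

\begin{proof}
Let $D$ be the matrix with columns $y^{(j)}-y$. Subtracting the equations \eqref{eq:cl},
$$\dot D=-D+A^\pi\Xi+(A')^\pi\,\mathrm{diag}(\psi_j^{(j)})-A^\pi\,\mathrm{diag}(\psi_j+\Xi_{jj}).$$
Both diagonal matrices are bounded. Since $|\Xi_{ij}|\leq C|D_{ij}|$, Gronwall's lemma for a single column gives $|D_{\cdot j}|\leq C$. Next, $\Xi=\mathrm{diag}(\phi'(y+m))D+E$ with $|E_{ij}|\leq CD_{ij}^2$. By Schur's test,
$$\|E\|\leq C\Big(\max_i\sum_jD_{ij}^2\Big)^{1/2}\Big(\max_j\sum_iD_{ij}^2\Big)^{1/2}\leq C\|D\|.$$
So $\|\Xi\|\leq C\|D\|$, and a second use of Gronwall's lemma gives $\|D\|\leq C$. The last claim follows from $\sqrt N(Z^{(j)}-Z)=(\Xi^\top\xi)_j+(\xi_j'-\xi_j)f_j^{(j)}$.
\end{proof}

Now fix a neuron $j$. A hat denotes deletion of the index $j$, and we drop the superscript $\pi$. Let $\alpha:=(A_{kj})_{k\neq j}$ and $\beta:=(A_{jk})_{k\neq j}$. Given the $U_k$, the objects $\hat A,\alpha,\beta,A_{jj}$ are independent. For continuous $v:[0,T]\to\R$, let $\hat y[v],\hat f[v],\hat\psi[v]$ describe the other neurons when $j$ emits $v$, that is,
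$$\dot{\hat y}=-\hat y+\hat A\hat\psi+\hat\iota+\alpha v.$$
These do not involve $\beta$, and the actual state is $\hat y[\psi_j]$. Let $\phi_0',\phi_0''$ be the derivatives of $\phi$ at $\hat y[0]+m$. Let $P(t,s)$ be the propagator of $\dot z=-z+\hat A(\phi_0'z)$, and put
$$\delta[v](t):=\int_0^tP(t,s)\alpha\,v(s)\,ds,\qquad L[v]:=\phi_0'\,\delta[v],\qquad Q[v]:=\hat f[v]-\hat f[0]-L[v].$$
The difference $z:=\hat y[v]-\hat y[0]-\delta[v]$ solves $\dot z=-z+\hat AQ[v]$, and Taylor's formula gives $|Q[v]|\leq C|z|+C|\delta[v]|_4^2$. Therefore, if $\|\hat A\|\leq K$,
\begin{align}\label{eq:Q}
\sup_t|Q[v](t)|\leq C\sup_t|\delta[v](t)|_4^2 .
\end{align}
On this event, $P$ and its two partial derivatives are bounded in norm. So \eqref{eq:sg} shows that w.o.p., for all $s\leq t$,
\begin{equation}\label{eq:deloc}
\begin{aligned}
|P(t,s)\alpha|_\infty+\big|\beta^\top\big(\phi_0'(t)P(t,s)\alpha\big)\big|+|A_{jj}|&\leq CN^{-0.36},\\
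|\beta^\top\hat\psi[0](t)|&\leq CN^{0.14}.
\end{aligned}
\end{equation}
For the second term in the first line, we have conditioned on $\beta$ with $|\beta|\leq K$.

Let $y_j^0$ be the state of neuron $j$ when its column is set to zero, so that $\dot y^0_j=-y^0_j+\beta^\top\hat\psi[0]+\iota_j$. Put $f_j^0:=\phi(y_j^0+m)$ and $\psi_j^0:=f^0_j-b_{u_j}$. Note that $y^0_j$ and $f_j^0$ do not depend on $\omega_j$, and that
\begin{align}\label{eq:dy}
\Big(1+\frac d{dt}\Big)(y_j-y_j^0)=A_{jj}\psi_j+\beta^\top L[\psi_j]+\beta^\top Q[\psi_j].
\end{align}

\begin{lemma}[Effect of a neuron on itself]\label{l:cav}
W.o.p., $\|y_j-y_j^0\|_\infty\leq CN^{-0.36}$. Moreover $f_j(t)=f_j^0(t)+\ell_j+r_j$, where
$$\E[\ell_j\,|\,U_j,(\omega_k)_{k\neq j}]=0,\qquad\|r_j\|_q\leq CN^{-0.51}\quad\text{for }1\leq q\leq N^{0.26}.$$
\end{lemma}

\begin{proof}
On $\mathcal A$, the right hand side of \eqref{eq:dy} is bounded. With \eqref{eq:deloc}, it follows that w.o.p.\ $\psi_j$ lies in the set $\mathcal L$ of functions which are bounded by $C$ and $CN^{0.14}$-Lipschitz.

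Condition on $\hat A$, $\alpha$ and the $U_k$. Assume that $\|\hat A\|,|\alpha|\leq K$ and that the bound on $P\alpha$ in \eqref{eq:deloc} holds. Since $|\delta|_4^2\leq|\delta|\,|\delta|_\infty$, \eqref{eq:Q} gives $|Q[v](t)|\leq CN^{-0.36}$ for $v\in\mathcal L$. By Lemma~\ref{l:std}.1, for fixed $v$ and $t$,
$$\Prob\big(|\beta^\top Q[v](t)|>N^{-0.51}\big)\leq2\exp(-N^{0.7}/C).$$
The vector $Q[v](t)$ is $C$-Lipschitz in $v$ and $N^C$-Lipschitz in $t$. The set $\mathcal L$ has an $N^{-0.51}$-net of size $\exp(CN^{0.65})$. A union bound gives $|\beta^\top Q[v](t)|\leq CN^{-0.51}$ for all $v\in\mathcal L$ and all $t$, w.o.p. In particular, this holds for $v=\psi_j$. The first claim now follows from \eqref{eq:deloc} and \eqref{eq:dy}.

Replacing $\psi_j$ by $\psi^0_j$ in the first two terms of \eqref{eq:dy} therefore causes an error of at most $CN^{-0.72}$ w.o.p., and so does linearizing $\phi$ around $y^0_j+m$. Define
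$$\ell_j:=\phi'(y^0_j(t)+m(t))\int_0^te^{-(t-s)}\big(A_{jj}\psi_j^0+\beta^\top L[\psi_j^0]\big)(s)\,ds$$
if $\|\hat A\|,|\beta|\leq K$, and $\ell_j:=0$ otherwise. Then $|r_j|\leq CN^{-0.51}$ w.o.p. The variable $\ell_j$ is linear in the $j$th column of $A$. Its coefficient vector has norm at most $C$ and is a function of $U_j$ and $(\omega_k)_{k\neq j}$. Hence $\ell_j$ is conditionally centered and $\|r_j\|_{2q}\leq C$, so the exceptional set is negligible.
\end{proof}

\begin{proposition}[Increments]\label{p:mom}
Consider two parameter sets $(c,t,\pi,\iota)$ and $(\bar c,\bar t,\bar\pi,\bar\iota)$, with rates $f,\bar f$ and outputs $Z,\bar Z$. Assume that $|f(t)-\bar f(\bar t)|\leq\rho\sqrt N$ w.o.p. Then, for even $q\leq N^{0.26}$,
$$\|Z-\bar Z\|_q\leq C\sqrt{q\rho}+CN^{-0.01}.$$
\end{proposition}

\begin{proof}
Write $S:=Z-\bar Z=\sum_j\zeta_j$ with $\zeta_j:=N^{-1/2}\xi_j(f_j(t)-\bar f_j(\bar t))$. Let $\E_j$ denote integration over $\omega_j$, and put $S_0:=\sum_j\E_j\zeta_j$. Since $\xi_j$ is centered, Lemma~\ref{l:cav} gives $\E_j[\xi_jf_j(t)]=\E_j[\xi_jr_j]$. Hence $\|S_0\|_q\leq CN^{-0.01}$.

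Put $\Delta:=\sum_j|\zeta_j-\zeta_j^{(j)}|\,|S-S^{(j)}|$. We use the symmetry between $\omega_j$ and $\omega_j'$ twice, together with $|s^{q-1}-s'^{q-1}|\leq\frac q2|s-s'|(s^{q-2}+s'^{q-2})$. This gives
\begin{align*}
\E[(S-S_0)S^{q-1}]=\frac12\sum_j\E\big[(\zeta_j-\zeta_j^{(j)})\big(S^{q-1}-(S^{(j)})^{q-1}\big)\big]\leq\frac q2\,\E[\Delta S^{q-2}].
\end{align*}
By H\"older's inequality, $\|S\|_q^2\leq\|S_0\|_q\|S\|_q+q\|\Delta\|_{q/2}$, and so
$$\|S\|_q\leq\|S_0\|_q+\big(q\|\Delta\|_{q/2}\big)^{1/2}.$$
By Lemma~\ref{l:cav}, w.o.p.\ both $f_j$ and $f_j^{(j)}$ are within $CN^{-0.36}$ of $f_j^0$, for all $j$. The same is true for $\bar f$. Thus $\sum_j(\zeta_j-\zeta_j^{(j)})^2\leq C(\rho+N^{-0.36})^2$ w.o.p. By Cauchy--Schwarz and Lemma~\ref{l:jac}, $\Delta\leq C(\rho+N^{-0.36})$ w.o.p. As $\Delta\leq CN$ always, and $qN^{-0.36}\leq N^{-0.1}$, the claim follows.
\end{proof}

Because of the square root of $\rho$, chaining in the supremum norm on $\mathcal C_R$ would just fail to converge. We use the weaker metric
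$$d\big((c,t),(c',t')\big):=\Big\|\int_0^\cdot(c-c')(s)\,ds\Big\|_\infty+|m(t)-m'(t')|+|t-t'|.$$
By compactness, $d$ generates the topology of $\Theta_R$. By Lemma~\ref{l:std}.2, its covering numbers are at most $\exp(C\varepsilon^{-1/2})$.

\begin{lemma}[Chaining]\label{l:chain}
Let $k\in\mathbb N$ with $2^k\leq\sqrt N$, and $q_k:=2\lceil2^{k/2}\rceil$. For every $\pi$,
$$\Big\|1_{\mathcal A}\sup_{d(\theta,\theta')\leq2^{-k}}|Z^\pi(\theta)-Z^\pi(\theta')|\Big\|_{q_k}\leq C\big(2^{-k/4}+N^{-0.01}\log N\big).$$
\end{lemma}

\begin{proof}
Let $y,f$ belong to $c$ and $y',f'$ to $c'$. We claim that, on $\mathcal A$,
\begin{align}\label{eq:weak}
|f(t)-f'(t')|\leq C\sqrt N\,d\big((c,t),(c',t')\big).
\end{align}
With $\chi:=\int_0^1\phi'(y'+m'+\lambda(m-m'))d\lambda$, we have
$$\psi_j-\psi_j'=\big[\phi(y_j+m)-\phi(y_j'+m)\big]+\big[(m-m')\chi_j-(b_{u_j}-b'_{u_j})\big].$$
The first bracket has norm at most $C|y-y'|$. Integrate the second one against $e^{-(t-s)}ds$, by parts. As $|\chi|,|\dot\chi|\leq C\sqrt N$, the result has norm at most $C\sqrt N\|\int_0^\cdot(c-c')\|_\infty$. By Gronwall's lemma, the same bound holds for $|y-y'|$. Together with $|\dot y|\leq C\sqrt N$, this proves \eqref{eq:weak}.

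Let $k^*$ be minimal with $2^{-k^*}\leq N^{-0.51}$. Then $q_{k^*}\leq N^{0.26}$. For $k\leq l\leq k^*$, fix a $2^{-l}$-net of size $\exp(C2^{l/2})$, and let $\theta_l$ be a point of it closest to $\theta$. The $L^{q_l}$ norm of a maximum of $\exp(C2^{l/2})$ variables is at most $C$ times the largest of their norms. So \eqref{eq:weak} and Proposition~\ref{p:mom} give, for $k<l\leq k^*$,
$$\Big\|\max_\theta|Z^\pi(\theta_l)-Z^\pi(\theta_{l-1})|\Big\|_{q_l}\leq C\big(2^{-l/4}+N^{-0.01}\big).$$
The same bound with $l=k$ holds for the pairs $(\theta_k,\theta_k')$ with $d(\theta,\theta')\leq2^{-k}$. Finally, \eqref{eq:weak} gives $|Z^\pi(\theta)-Z^\pi(\theta_{k^*})|\leq CN^{-0.01}$ on $\mathcal A$. Summing these bounds proves the lemma.
\end{proof}

\subsection{Limit theorems for the clamped network}\label{ss:clt}
In this section, $\pi=p$, $\iota=0$, and $x(0)$ is random, so the neurons are exchangeable. The first lemma is the classical mean-field limit, jointly for several controls. We include a proof, since we need it for weights whose law depends on the type.

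\begin{lemma}[Law of large numbers]\label{l:lln}
Let $c_1,\dots,c_n\in\mathcal C_R$. Let $\mathbf y_j$ collect the $n$ corresponding paths of neuron $j$, and let $\mathbf Y:=(Y^{c_1},\dots,Y^{c_n})$. For bounded Lipschitz $\Psi$ on $\mathcal C([0,T],\R^n)$ and $u=\pm$,
$$\frac1N\sum_j1_{u_j=u}\Psi(\mathbf y_j)\to p_u\av{\Psi(\mathbf Y)}\qquad\text{in probability.}$$
\end{lemma}

\begin{proof}
For a continuous covariance kernel $\Gamma$ on $\{1,\dots,n\}\times[0,T]$, let $\mathsf P_\Gamma$ be the law of
$$\Big(e^{-t}X_0+\int_0^te^{-(t-s)}\gamma(l,s)\,ds\Big)_{l,t},$$
where $\gamma$ is centered Gaussian with covariance $\Gamma$ and independent of $X_0$. If $\Gamma$ is bounded by $C$, the expected squared $L^2$ norm of the time derivative is bounded. So polygonal interpolation on a fine grid approximates the paths uniformly in $\Gamma$. Consequently, $\Gamma\mapsto\mathsf P_\Gamma(\Psi)$ is uniformly continuous on bounded sets. Let
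$$\Gamma_N(l,t;l',t'):=\frac1N\sum_jg_{u_j}^2\psi_j^{c_l}(t)\psi_j^{c_{l'}}(t').$$

Mark by $00$ the network in which $\psi_1$ and $\psi_2$ are replaced by zero. On $\mathcal A$, this changes $\psi$ by at most $C$ in norm, so $\Gamma_N-\Gamma_N^{00}\to0$ uniformly. Take $j=1$ in Section~\ref{ss:equi}. The difference $y_1^0-y_1^{00}$ is driven by $\beta^\top(\hat\psi[0]-\hat\psi^{00})$. The vector in brackets does not involve $\beta$, and has norm at most $C$ if $\|\hat A\|\leq K$. With Lemma~\ref{l:cav}, we get $\|\mathbf y_1-\mathbf y_1^{00}\|_\infty\to0$ in probability. By symmetry, the same holds for neuron $2$.

Condition on all types and on the network formed by the neurons $3,\dots,N$. Then $\mathbf y_1^{00}$ and $\mathbf y_2^{00}$ are independent, and
$$y_i^{00}(t)=e^{-t}x_i(0)+\sum_{k\geq3}A_{ik}\int_0^te^{-(t-s)}\psi^{00}_k(s)\,ds,\qquad i=1,2.$$
The summands are independent and centered, with third absolute moments $O(N^{-3/2})$. By polygonal interpolation and Lindeberg's theorem, the conditional mean of $\Psi(\mathbf y_i^{00})$ is $\mathsf P_{\Gamma_N^{00}}(\Psi)+o(1)$, uniformly in the conditioning. Expanding the square and using exchangeability, we obtain
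\begin{align}\label{eq:lln}
\frac1N\sum_j1_{u_j=u}\big(\Psi(\mathbf y_j)-\mathsf P_{\Gamma_N}(\Psi)\big)\to0\qquad\text{in }L^2.
\end{align}

On $\mathcal A$, the kernels $\Gamma_N$ are bounded and equi-Lipschitz, so they are tight. By \eqref{eq:lln}, any limit in law $\Gamma$ almost surely satisfies $\Gamma=\Gamma_++\Gamma_-$, where
$$\Gamma_u(l,t;l',t'):=p_ug_u^2\,\mathsf P_\Gamma(\psi_{u,l,t}\,\psi_{u,l',t'}),\qquad\psi_{u,l,t}(\mathbf y):=\phi(y^l(t)+m_l(t))-b_{l,u}(t).$$
It remains to show that such a $\Gamma$ has $\mathsf P_\Gamma=\mathrm{Law}(\mathbf Y)$. Take independent $X_0,\gamma_+,\gamma_-$, where $\gamma_u$ is centered Gaussian with covariance $\Gamma_u$, and build $\mathbf Y'\sim\mathsf P_\Gamma$ from $\gamma_++\gamma_-$. The assignments $\psi_{u,l,t}(\mathbf Y')\mapsto\gamma_u(l,t)$ satisfy \eqref{eq:G}. After adjoining a further sequence of normal variables, they extend to maps $G_\pm$ on the whole $L^2$ space. For these maps, $\mathbf Y'$ solves \eqref{eq:Y}. Hence it has the law of $\mathbf Y$.
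\end{proof}

For the central limit theorem, we need the effect of neuron $j=1$ on $\hat\xi^\top\hat f$. The direct bound on its non-linear part is only of order one. We show that this part vanishes by amplifying the signal of the neuron.

\begin{lemma}[Second order effects]\label{l:second}
For fixed $(c,t)$, the variable $1_{\|\hat A\|\leq K}\,\hat\xi^\top Q[\psi_1](t)$ is bounded in $L^2$ and tends to $0$ in probability.
\end{lemma}

\begin{proof}
We work on $\{\|\hat A\|\leq K\}$ and set
$$M:=\sqrt N\Big(T|\alpha|_4+\int_0^T\!\!\int_0^{t'}|\partial_{t'}P(t',s)\alpha|_4\,ds\,dt'\Big)^2.$$
Each coordinate of $\alpha$ and of $\partial_{t'}P\alpha$ has fourth moment at most $CN^{-2}$, so $\E M^2\leq C$. Integrating the derivative of $\delta[v]$ gives
$$\sup_{t'}|\delta[v](t')|_4^2\leq N^{-1/2}M\|v\|_\infty^2.$$
With \eqref{eq:Q} and $|\hat\xi|\leq C\sqrt N$, this proves the $L^2$ bound.

Write $\delta=\delta[v]$, and define $\delta_2$ and $B[v]$ by
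$$B[v]:=\phi_0'\delta_2+\tfrac12\phi_0''\delta^2,\qquad\dot\delta_2=-\delta_2+\hat AB[v],\qquad\delta_2(0)=0.$$
Then $\sup|\delta_2|\leq C\sup|\delta|_4^2$. The map $v\mapsto\hat\xi^\top B[v](t)$ is a quadratic form on $\mathcal C([0,T])$ of norm at most $CM$. The difference $z:=\hat y[v]-\hat y[0]-\delta-\delta_2$ solves $\dot z=-z+\hat A(Q[v]-B[v])$, and by Taylor's formula
$$|Q[v]-B[v]|\leq C|z|+C(|\delta|_\infty+|\delta_2|)|\delta_2|+C|\delta|_\infty|\delta|_4^2.$$
By Gronwall's lemma and \eqref{eq:deloc}, w.o.p.\ we have, for all $\lambda>0$ and $\|v\|_\infty\leq\lambda$,
\begin{align}\label{eq:cubic}
\lambda^{-2}\big|\hat\xi^\top(Q[v]-B[v])(t)\big|\leq CM\big(\lambda N^{-0.36}+\lambda^2N^{-1/2}M\big).
\end{align}

Fix a deterministic $v$ with $\|v\|_\infty\leq1$, and let $\lambda:=\varepsilon N^{1/4}$ with $\varepsilon\in(0,1)$. Condition on $\omega_1$. With probability tending to one, $|\alpha|\leq K$ and $\lambda|\alpha|_\infty\leq1$. Then $\hat y[\pm\lambda v]$ is a clamped network of $N-1$ neurons with input $\iota=\pm\lambda\alpha v$. Proposition~\ref{p:mom} applies to it, since the normalization by $\sqrt N$ in place of $\sqrt{N-1}$ only affects constants. By \eqref{eq:stab}, we may compare with $\iota=0$ and take $\rho=CN^{-1/4}$. So
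$$N^{-1/2}\,\hat\xi^\top\big(\hat f[\pm\lambda v]-\hat f[0]\big)(t)\to0\qquad\text{in probability.}$$
When we add the two signs, the linear terms cancel. As $\lambda^2=\varepsilon^2\sqrt N$, we find that $\lambda^{-2}\hat\xi^\top(Q[\lambda v]+Q[-\lambda v])(t)\to0$ in probability. Since $B[\pm\lambda v]=\lambda^2B[v]$, \eqref{eq:cubic} yields
$$|\hat\xi^\top B[v](t)|\leq C\varepsilon^2M^2+o_{\Prob}(1).$$
Here $M$ is tight and $\varepsilon$ is arbitrary, so $\hat\xi^\top B[v](t)\to0$ in probability for every fixed $v$.

By the bound $CM$ on the quadratic form, this convergence is uniform over compact sets of $v$. The path $\psi_1$ is bounded, and it is tight in $\mathcal C([0,T])$. Indeed, $\E(\beta^\top\hat\psi[0])^2\leq C$ and \eqref{eq:dy} give $\E[1_{\mathcal A}\int_0^T\dot y_1^2]\leq C$. Hence $\hat\xi^\top B[\psi_1](t)\to0$ in probability. We conclude by \eqref{eq:cubic} with constant $\lambda$.
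\end{proof}

\begin{proposition}[Functional central limit theorem]\label{p:clt}
Let $z_N:=N^{-1/2}\sum_j\xi_j$. Then $(z_N,Z^p)\Rightarrow(\sigma\mathbb W(1),\sigma\mathbb W\circ\Phi)$ in $\R\times\mathcal C(\Theta_R)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:chain}, it suffices to treat finite linear combinations. Fix $\lambda_0,\dots,\lambda_n\in\R$ and $(c_l,t_l)\in\Theta_R$. Put
$$f^*_j:=\lambda_0+\sum_{l\geq 1}\lambda_lf_j^{c_l}(t_l),\qquad\Phi^*:=\lambda_0+\sum_{l\geq1}\lambda_l\Phi(c_l,t_l),\qquad S:=N^{-1/2}\sum_j\xi_jf_j^*.$$
Let $f_j^{*0}$ be the value of $f^*_j$ when the first column is set to zero, and let $S^0:=N^{-1/2}\sum_{j\geq2}\xi_jf_j^{*0}$. These variables do not depend on $\omega_1$. We have
$$\sqrt N(S-S^0)=\xi_1f_1^*+\sum_{l\geq1}\lambda_l\,\hat\xi^\top\big(L[\psi_1]+Q[\psi_1]\big)(t_l),$$
where the $l$th term uses the control $c_l$. Let $\ell:=1_{\|\hat A\|\leq K}\sum_l\lambda_l\hat\xi^\top L[\psi_1^0](t_l)$. This is linear in $\alpha$, and hence centered given $U_1$, $(\omega_k)_{k\geq2}$ and $x(0)$. On $\{\|\hat A\|\leq K\}$, the kernel $\hat\xi^\top(\phi_0'(t)P(t,s)\alpha)$ of $\hat\xi^\top L$ is bounded in $L^4$. So $\ell$ is bounded in $L^2$, and Lemmas~\ref{l:cav} and~\ref{l:second} give
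$$\sqrt N(S-S^0)=\xi_1f_1^{*0}+\ell+\epsilon_N,\qquad\|\epsilon_N\|_2\leq C,\quad\|\epsilon_N\|_1\to0.$$
Let $\varphi_N(\tau):=\E e^{i\tau S}$. By exchangeability and Taylor's formula, locally uniformly in $\tau$,
\begin{align*}
-i\varphi_N'(\tau)&=\sqrt N\,\E[\xi_1f_1^*e^{i\tau S}]\\
&=\sqrt N\,\E[\xi_1f_1^*e^{i\tau S^0}]+i\tau\,\E\big[\xi_1f_1^{*0}(\xi_1f_1^{*0}+\ell)e^{i\tau S^0}\big]+o(1).
\end{align*}
Integrate over $\omega_1$ first. The first term is $O(N^{-0.01})$ by Lemma~\ref{l:cav}. The second one equals
$$i\tau\sigma^2\,\E\big[(f_1^{*0})^2e^{i\tau S^0}\big]=i\tau\sigma^2\,\E\Big[\frac1N\sum_j(f_j^*)^2e^{i\tau S}\Big]+o(1).$$
By Lemma~\ref{l:lln}, $\varphi_N'(\tau)=-\tau\sigma^2\av{(\Phi^*)^2}\varphi_N(\tau)+o(1)$. Hence $S\Rightarrow\sigma\mathbb W(\Phi^*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{ss:T2}
{\bf Step 1:} {\em Fixed population sizes.}\\
Let $\tilde\mu_u^c$ be the empirical measure of the paths $\tilde y_j+m$ of type $u$, and let $d_{BL}$ be the bounded Lipschitz metric. We show that, for every $R$,
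\begin{align}\label{eq:main}
\widetilde Z\Rightarrow V\circ\Phi\ \text{ in }\mathcal C(\Theta_R),\qquad\sup_{c\in\mathcal C_R}d_{BL}\big(\tilde\mu^c_u,\mathrm{Law}(Y^c+m)\big)\Rightarrow0.
\end{align}
Let $\mathcal J$ be the set of neurons whose types for the thresholds $p$ and $\pi_N$ differ. Since $N_+=pN+O(\sqrt N)$, both $|\mathcal J|/\sqrt N$ and $\sqrt N(\pi_N-p)$ are tight. The second claim in \eqref{eq:main} follows from Lemma~\ref{l:lln} on a finite net of $\mathcal C_R$, together with \eqref{eq:stab}.

Let $\mathcal P$ be the set of multiples of $N^{-2}$ within $N^{-2/5}$ of $p$. Spacings of the $U_j$ are of order $1/N$. So, with probability tending to one, some $\pi\in\mathcal P$ gives the same types as $\pi_N$. For fixed $\pi\in\mathcal P$, w.o.p.\ at most $2N^{3/5}$ of the $U_j$ lie between $\pi$ and $p$. By \eqref{eq:stab}, Proposition~\ref{p:mom} applies to $Z^\pi(\theta)-Z^p(\theta)$ with $\rho=CN^{-1/5}$. Choose $k$ with $N^{1/5}/2<2^k\leq N^{1/5}$. Use the proposition on a $2^{-k}$-net, and Lemma~\ref{l:chain} for both thresholds. This gives
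$$\Big\|1_{\mathcal A}\sup_{\Theta_R}|Z^\pi-Z^p|\Big\|_{q_k}\leq CN^{-0.01}\log N.$$
The maximum over $\pi\in\mathcal P$ costs a factor $|\mathcal P|^{1/q_k}\leq C$. Hence $\sup_{\Theta_R}|Z^{\pi_N}-Z^p|\to0$ in probability.

Next,
$$\widetilde Z(\theta)=Z^{\pi_N}(\theta)+N^{-1/2}\sum_{j\in\mathcal J}(a_j-\xi_j)\tilde f_j(t).$$
The number $a_j-\xi_j$ is the same for all $j\in\mathcal J$, and its sum over $\mathcal J$ is $\sqrt N(w_N-z_N)$. Condition on $A^\pm$, $x(0)$, the types $u^{\pi_N}$ and the ordered values of the $U_j$. This determines $\tilde f$ and $|\mathcal J|$, and $\mathcal J$ is a uniform subset of one of the two populations. Let $\mathsf f(\theta)$ be the average of $\tilde f_j(t)$ over this population. If $|\mathcal J|\leq N^{3/5}$, Lemma~\ref{l:std}.4 bounds the conditional probability of
$$\Big|N^{-1/2}\sum_{j\in\mathcal J}\big(\tilde f_j(t)-\mathsf f(\theta)\big)\Big|>\varepsilon$$
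by $2\exp(-\varepsilon^2N^{2/5}/C)$. Take a union bound over an $N^{-0.51}$-net for $d$, which has size $\exp(CN^{0.255})$, and use \eqref{eq:weak}. This shows that the sum tends to zero in probability, uniformly in $\theta$. Moreover $\mathsf f\to\av\Phi$ uniformly in probability, by the second claim in \eqref{eq:main}. Altogether,
$$\sup_{\Theta_R}\big|\widetilde Z-Z^p-(w_N-z_N)\av\Phi\big|\to0\qquad\text{in probability.}$$
Now the first claim follows from Proposition~\ref{p:clt} and \eqref{eq:V}.

\medskip\noindent
{\bf Step 2:} {\em A bound on the shared input.}\\
By Skorohod's theorem, we may realize the networks on one space such that, almost surely, both limits in \eqref{eq:main} hold for all $R$ and $\mathcal A$ occurs for all large $N$. Fix such an outcome, for which the conclusions of Theorem~\ref{T1} hold as well. Choose $r$ as in \eqref{eq:good} and put $R:=R(r)$. For large $N$, we have $\sup_{\Theta_R}|\widetilde Z|<r$.

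The clamped network at time $t$ depends only on the control up to time $t$. If $\tau_r\leq T$, then \eqref{eq:closed} and \eqref{eq:Rr} would give
$$r\leq|\eta^N(\tau_r)|=\big|\widetilde Z\big(c^N(\cdot\wedge\tau_r),\tau_r\big)\big|<r.$$
Hence $\|\eta^N\|_\infty<r$ and $c^N\in\mathcal C_R$ for large $N$.

\medskip\noindent
{\bf Step 3:} {\em Identification of the limit.}\\
Let $c=(m,b_+,b_-)$ be a limit point of $c^N$ in the compact set $\mathcal C_R$. Along the corresponding subsequence, \eqref{eq:closed} and \eqref{eq:main} give
$$\eta^N\to h:=(V\circ\Phi)(c,\cdot),\qquad\mu^N_\pm\to\mathrm{Law}(Y^c+m).$$
It follows that $m=m^h$, and that $b_+=b_-=\kappa\av{\Phi(c,\cdot)}$ in each of the cases (a), (b), (c). So $Y^c+m$ solves \eqref{eq:X}. This means $c=c^h$ and $h=F[h]$. By Theorem~\ref{T1}, $h=\eta$. The limit does not depend on the subsequence, which proves 1.

For 2., note that neurons of equal type are exchangeable in Definition~\ref{def:net}, and that their permutations leave \eqref{eq:etaN} unchanged. For bounded continuous $\Psi_0,\dots,\Psi_n$, we therefore have
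$$\E\Big[\Psi_0(\eta^N)\prod_{i=1}^n\Psi_i(x_i)\Big]=\E\Big[\Psi_0(\eta^N)\prod_{i=1}^n\mu^N_{u_i}(\Psi_i)\Big]+O(1/N).$$
By 1., this converges to $\E[\Psi_0(\eta)\prod_i\mu^\eta(\Psi_i)]$. \qed

\subsection{Proof of Corollaries~\ref{cor1} and~\ref{cor2}}\label{ss:cor}
\begin{proof}[Proof of Corollary~\ref{cor1}]
For $r$ as in \eqref{eq:good}, induction over $k$ gives $\|\eta_n\|_\infty\leq r$. For $t\in[t_k,t_{k+1})$, \eqref{eq:Lip} gives
$$|\eta_n(t)-\eta(t)|\leq|\eta(t_k)-\eta(t)|+\Lambda_r\int_0^t|\eta_n-\eta|(s)\,ds.$$
Uniform convergence follows from Gronwall's lemma.

For the second claim we condition successively, as in \cite{Bol}. Suppose that, given $\eta_n(t_l)=h_l$ for $l<k$, the field has the Gaussian law of $F$ conditioned on $F[h](t_l)=h_l$ for $l<k$. This is trivial for $k=0$. Under this conditioning, $\eta_n(t_k)=F[h](t_k)$ is a fixed coordinate of the field, so it has the stated law. Conditioning on this coordinate as well yields the hypothesis for $k+1$.
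\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
As in \cite[proof of Theorem~2]{PRS}, we couple the type vectors such that $w_N\to w\sim N(0,\sigma^2)$ almost surely, and condition on them. Theorem~\ref{T2} applies conditionally, and dominated convergence removes the conditioning. Finally, $\mathbb W(1)$ is independent of all $\mathbb W(f-\av f)$. So we may take $w=\sigma\mathbb W(1)$, which gives $V=\sigma\mathbb W$.
\end{proof}

\end{document}
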